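\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lag}{{\rm Lag}^+}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\ovl}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A short proof of log-concavity on the almost isoclinic region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Wang proved that the isoclinicity function $\Lambda$ is log-concave on the almost isoclinic region of the oriented Lagrangian Grassmannian. We give a short proof of this theorem and of the exact Hessian formula behind it. If a unitary matrix $U$ represents an almost isoclinic plane, then $\Lambda^2=\det\re(U\otimes\ovl U)$, and differentiating this identity twice along a geodesic gives a sum of terms that are each non-positive. The same elementary computation shows that their Bernstein theorem holds without a lower bound on $\Lambda$.
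\end{abstract}

\maketitle

\section{\bf Introduction}

The Gauss map of a minimal Lagrangian submanifold of $\C^n$ is a harmonic map into the oriented Lagrangian Grassmannian $\Lag(n)$. A concave function on a region of $\Lag(n)$ therefore gives a superharmonic function on every minimal Lagrangian whose tangent planes lie in that region. Lee and Wang \cite{LW26a} recently found a large region that carries such a function.

We first describe the region in terms of angles. An oriented Lagrangian plane is \textit{almost isoclinic} if it has an oriented basis $e^{i\theta_1}q_1,\dots,e^{i\theta_n}q_n$, where $q_1,\dots,q_n$ is an oriented orthonormal basis of $\R^n$ and $|\theta_j-\theta_k|<\pi/2$ for all $j$ and $k$. These planes form an open set $\AI(n)$, on which the function of Lee and Wang is
\[
\Lambda=\prod_{j<k}\cos(\theta_j-\theta_k).
\]
Their main theorem \cite[Theorem~1.3]{LW26a} states that $\log\Lambda$ is concave on $\AI(n)$. The purpose of this paper is to give a short proof, which we do for the following quantitative form.

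\begin{thm}\label{thm:main}
Let $n\ge2$. With respect to the Grassmannian metric, $\log\Lambda$ is concave on $\AI(n)$. More precisely, if a tangent vector at $L\in\AI(n)$ is written as a symmetric matrix $A$ in an orthonormal basis of $L$, then
\[
\Hess(\log\Lambda)(A,A)\le-2\,\Big|A-\frac{\tr A}{n}I\Big|^2 .
\]
\end{thm}

The proof in \cite[Section~5]{LW26a} finds the Levi-Civita connection in a graph chart, expands four traces, and recombines them by identities between rational functions. The resulting formula is used again in \cite{LW26b}. One could also apply the general formula for the Hessian of a function of eigenvalues; see \cite[Section~3]{SW02}, or \cite[Section~5]{FL24} for its analog on symmetric spaces of noncompact type. That route requires second-order perturbation of eigenvalues, or the root space decomposition, and a limiting argument where angles coincide.

Our proof uses none of these tools. It rests on the identity
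\begin{equation}\label{eq:intro}
\Lambda^2=\det\re\big(U\otimes\ovl U\big),
\end{equation}
where the columns of $U\in U(n)$ are an oriented orthonormal basis of the plane. The right side is the Jacobian $*\Omega$ of the projection to $\R^{n^2}$ of the Lagrangian plane in $\C^{n^2}$ spanned by the columns of $U\otimes\ovl U$. The map $U\mapsto U\otimes\ovl U$ sends geodesics to geodesics, and the Hessian of $\log*\Omega$ takes three lines to compute. The Hessian of $\log\Lambda$ can then be read off with no cancellation. The formula for $\log*\Omega$ is not new: it underlies the work of Tsui--Wang \cite{TW02} and Yuan \cite{Y02}, and the concavity result of Smoczyk--Wang \cite[Proposition~3.2]{SW02}. What we add is \eqref{eq:intro} and its use.

As an application of log-concavity, Lee and Wang proved a Bernstein theorem for almost isoclinic minimal Lagrangians with $\Lambda\ge c>0$ \cite[Theorem~1.4]{LW26a}. The formula for $\log*\Omega$ gives this as well, and the lower bound turns out to be unnecessary.

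\begin{thm}\label{thm:Bernstein}
Every complete connected almost isoclinic minimal Lagrangian immersed in $\C^n$ is an affine Lagrangian $n$-plane.
\end{thm}

As in \cite[Proposition~6.3]{LW26a}, we first show that the submanifold is an entire graph. Our observation is that its slope is bounded in terms of $n$ alone. Flatness of such a graph is known \cite{TW02,Y02}, and we include a proof that avoids tangent cones and regularity theory. The Lagrangian catenoids with $\Lambda\ge0$ mentioned in \cite{LW26a} do not conflict with Theorem~\ref{thm:Bernstein}, because $\Lambda$ vanishes somewhere on them.

The paper is arranged as follows. Section~\ref{sec:pre} contains the definitions and the identity \eqref{eq:intro}. In Section~\ref{sec:hess}, we state the Hessian formula and deduce Theorem~\ref{thm:main}. The formula is proved in Section~\ref{sec:proof}. Section~\ref{sec:Bernstein}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:Bernstein}.

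\section{\bf Preliminaries}\label{sec:pre}

\subsection{Geodesics of $\Lag(n)$}
Throughout, $n\ge2$. For $U\in U(n)$, let $[U]$ be the oriented Lagrangian plane with oriented orthonormal basis the columns $e_1,\dots,e_n$ of $U$. This identifies $\Lag(n)$ with $U(n)/SO(n)$. A tangent vector at $L=[U]$ is a map $L\to L^\perp$ of the form $e_j\mapsto\sum_k a_{jk}\,ie_k$, where $A=(a_{jk})$ is real and symmetric. Its squared length in the Grassmannian metric is $|A|^2=\tr A^2$.

This metric makes $U(n)/SO(n)$ a symmetric space, so its geodesics are orbits of one-parameter groups \cite[Chapter~IV, \S3]{H78}: the geodesic with initial velocity $A$ is $t\mapsto[Ue^{itA}]$. Hence, for a smooth function $F$ defined near $L$,
\begin{equation}\label{eq:hess}
\Hess F(A,A)=\frac{d^2}{dt^2}\Big|_{t=0}F\big([Ue^{itA}]\big).
\end{equation}

\subsection{The almost isoclinic region and the function $\Lambda$}
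We recall the definitions of \cite[Section~2]{LW26a}.

\begin{definition}\label{def:AI}
Let $L=[X+iY]$ with $X$ and $Y$ real, and put $X_\varphi+iY_\varphi=e^{-i\varphi}(X+iY)$. Set
\[
\Lambda(L):=\det\big(\wedge^2X+\wedge^2Y\big).
\]
The plane $L$ belongs to $\AI(n)$ if, for some $\varphi\in\R$, we have $\det X_\varphi>0$ and the eigenvalues of the symmetric matrix $Y_\varphi X_\varphi^{-1}$ satisfy $1+\lambda_j\lambda_k>0$ for all $j$ and $k$. An oriented Lagrangian submanifold is almost isoclinic if all its tangent planes belong to $\AI(n)$.
\end{definition}

The set $\AI(n)$ is open and invariant under multiplication by $e^{i\varphi}$. We will use the following normal form, which also appears in \cite[Section~2.1]{LW26b}.

Given $L\in\AI(n)$, write $Y_\varphi X_\varphi^{-1}=Q\diag(\lambda_j)Q^T$ with $Q\in SO(n)$, and let $\theta_j=\varphi+\arctan\lambda_j$. The plane $e^{-i\varphi}L$ is the graph of this matrix over $\R^n$, and it is positively oriented because $\det X_\varphi>0$. Also, $\cos(\theta_j-\theta_k)$ has the sign of $1+\lambda_j\lambda_k$, and $|\theta_j-\theta_k|<\pi$. Thus
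\begin{equation}\label{eq:normal}
L=[Qe^{i\Theta}],\qquad Q\in SO(n),\qquad \Theta=\diag(\theta_1,\dots,\theta_n),\qquad |\theta_j-\theta_k|<\frac\pi2 .
\end{equation}
For any real diagonal $\Theta$, the matrices $X=Q\cos\Theta$ and $Y=Q\sin\Theta$ satisfy
\[
\wedge^2X+\wedge^2Y=(\wedge^2Q)\,\diag\big(\cos(\theta_j-\theta_k)\big)_{j<k},
\]
and $\det\wedge^2Q=1$. Therefore
\begin{equation}\label{eq:product}
\Lambda\big([Qe^{i\Theta}]\big)=\prod_{j<k}\cos(\theta_j-\theta_k).
\end{equation}
In particular, $\Lambda>0$ on $\AI(n)$.

\subsection{An expression for $\Lambda^2$}
We index the rows and columns of a Kronecker product by ordered pairs, so that $(B\otimes B')_{(j,k),(j',k')}=B_{jj'}B'_{kk'}$.

\begin{lemma}\label{lem:square}
If $[U]\in\AI(n)$, then $\Lambda([U])^2=\det\re(U\otimes\ovl U)$.
\end{lemma}

\begin{proof}
For $R\in SO(n)$, the matrix $R\otimes R$ is real and has determinant one. So the right side is unchanged when $U$ is multiplied on either side by $R$. By \eqref{eq:normal}, we may take $U=e^{i\Theta}$ on the right side. Then $\re(U\otimes\ovl U)$ is diagonal, with entries $\cos(\theta_j-\theta_k)$ for all ordered pairs $(j,k)$. Their product is the square of \eqref{eq:product}.
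\end{proof}

\section{\bf The Hessian of $\log\Lambda$ and its consequences}\label{sec:hess}

\subsection{The Hessian formula}

\begin{prop}\label{prop:hess}
Let $L\in\AI(n)$ be written as in \eqref{eq:normal}, and put $c_{jk}:=\cos(\theta_j-\theta_k)\in(0,1]$. If $A=(a_{jk})$ is a tangent vector in the basis $Qe^{i\Theta}$, then
\[
\Hess(\log\Lambda)(A,A)
=-\sum_{j<k}\left(\frac{(a_{jj}-a_{kk})^2}{c_{jk}^2}
+2\sum_{m=1}^n\frac{c_{jk}}{c_{jm}c_{km}}\,a_{jk}^2\right).
\]
\end{prop}

The proof is in Section~\ref{sec:proof}. Substituting $c_{jk}=(1+\lambda_j\lambda_k)/\sqrt{(1+\lambda_j^2)(1+\lambda_k^2)}$ recovers the formula of \cite[Proposition~3.2]{LW26a}, in the form given in \cite[Remark~3.3]{LW26a}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every term in the sum is non-negative, which proves concavity. For the quantitative bound, keep only $m=j$ and $m=k$ in the inner sum and use $c_{jk}\le1$. This gives
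\[
-\Hess(\log\Lambda)(A,A)\ge\sum_{j<k}\big((a_{jj}-a_{kk})^2+4a_{jk}^2\big)
=n\sum_j\Big(a_{jj}-\frac{\tr A}n\Big)^2+2\sum_{j\ne k}a_{jk}^2 .
\]
Since $n\ge2$, the right side is at least $2|A-\frac{\tr A}nI|^2$, a quantity that does not depend on the orthonormal basis.
\end{proof}

\subsection{Consequences for minimal Lagrangians}
Let $M$ be an oriented minimal Lagrangian with Gauss map $\gamma$ and second fundamental form ${\rm II}$. In an oriented orthonormal basis of $T_pM$, the components $h_{jk\ell}=\langle{\rm II}(e_j,e_k),ie_\ell\rangle$ are totally symmetric. The vector $d\gamma(e_\ell)$ is the matrix $h_\ell:=(h_{jk\ell})_{j,k}$, and $\tr h_\ell=0$ by minimality. By the theorem of Ruh--Vilms \cite{RV70}, the Gauss map of a minimal submanifold of Euclidean space is harmonic. So the chain rule gives
\begin{equation}\label{eq:RV}
\Delta(F\circ\gamma)=\sum_\ell\Hess F(h_\ell,h_\ell)
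\end{equation}
for any smooth function $F$ defined near the image of $\gamma$. Taking $F=\log\Lambda$ and applying Theorem~\ref{thm:main}, we obtain the estimate $\Delta\log\Lambda\le-c_n|{\rm II}|^2$ of \cite[Theorem~3.4]{LW26a} with a constant independent of $n$.

\begin{cor}
On an almost isoclinic minimal Lagrangian, $\Delta\log\Lambda\le-2|{\rm II}|^2$.
\end{cor}

\section{\bf Proof of the Hessian formula}\label{sec:proof}

The only differentiation needed is the following one. It is the formula for the Hessian of $\log*\Omega$ mentioned in the introduction.

\begin{lemma}\label{lem:det}
Let $\Phi=\diag(\phi_p)$ with $|\phi_p|<\pi/2$, and let $C$ be a real symmetric matrix of the same size. Then
\[
\frac{d^2}{dt^2}\Big|_{t=0}\log\det\re\big(e^{i\Phi}e^{itC}\big)
=-\sum_{p,q}(1+\tan\phi_p\tan\phi_q)\,C_{pq}^2
=-\sum_{p,q}\frac{\cos(\phi_p-\phi_q)}{\cos\phi_p\cos\phi_q}\,C_{pq}^2 .
\]
\end{lemma}

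\begin{proof}
Let $T=\tan\Phi$ and $B(t)=\re(e^{i\Phi}e^{itC})=\cos\Phi\,(\cos tC-T\sin tC)$. At $t=0$, we have $B^{-1}B'=-TC$ and $B^{-1}B''=-C^2$. Hence
\[
(\log\det B)''=\tr(B^{-1}B'')-\tr\big((B^{-1}B')^2\big)=-\tr C^2-\tr(TCTC).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hess}]
Along the geodesic represented by $U_t=Qe^{i\Theta}e^{itA}$,
\[
U_t\otimes\ovl{U_t}=(Q\otimes Q)\,e^{i\Phi}e^{itC},
\qquad \Phi=\Theta\otimes I-I\otimes\Theta,\qquad C=A\otimes I-I\otimes A .
\]
Here $\Phi$ is diagonal with $\phi_{(j,k)}=\theta_j-\theta_k\in(-\pi/2,\pi/2)$. Since $[U_t]\in\AI(n)$ for small $t$, equation \eqref{eq:hess} and Lemmas~\ref{lem:square} and~\ref{lem:det} give
\begin{equation}\label{eq:key}
2\Hess(\log\Lambda)(A,A)=-\sum_{p,q}\frac{\cos(\phi_p-\phi_q)}{\cos\phi_p\cos\phi_q}\,C_{pq}^2 .
\end{equation}
The entry $C_{pq}$ vanishes unless the pairs $p$ and $q$ agree in at least one position. The remaining entries, and their coefficients in the sum, are as follows, where $j\neq k$ in the last two rows.
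\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
p&q&C_{pq}&\phi_p-\phi_q&\text{coefficient}\\ \hline
(j,k)&(j,k)&a_{jj}-a_{kk}&0&1/c_{jk}^2\\
(j,m)&(k,m)&a_{jk}&\theta_j-\theta_k&c_{jk}/(c_{jm}c_{km})\\
(m,j)&(m,k)&-a_{jk}&\theta_k-\theta_j&c_{jk}/(c_{jm}c_{km})
\end{array}
\]
In each row, an unordered pair $\{j,k\}$ with $j\ne k$ occurs twice. Dividing \eqref{eq:key} by two gives the formula.
\end{proof}

\begin{remark}
The sign in Theorem~\ref{thm:main} is already visible in \eqref{eq:key}: whenever $C_{pq}\ne0$, each of $\phi_p$, $\phi_q$, and $\phi_p-\phi_q$ is a difference of two of the angles $\theta_j$. For other pairs, such as $p=(j,k)$ and $q=(k,j)$, the coefficient can be negative. So $[U\otimes\ovl U]$ need not lie in the region where $\log*\Omega$ is concave, but the directions in which it moves do not see the negative coefficients.
\end{remark}

\section{\bf The Bernstein theorem}\label{sec:Bernstein}

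In this section, $M$ is a complete connected almost isoclinic minimal Lagrangian immersed in $\C^n$, and $\kappa:=\sin\frac{\pi}{2n}$.

\subsection{Graphicality}
The following argument is adapted from \cite[Proposition~6.3]{LW26a}, where $\Lambda\ge c>0$ is assumed.

\begin{prop}\label{prop:graph}
After multiplication by some $e^{i\varphi}$, $M$ is the graph of a smooth map $V\colon\R^n\to\R^n$. The matrix $DV$ is symmetric, and its eigenvalues satisfy $|\lambda_j|\le\cot\frac\pi{2n}$ and $1+\lambda_j\lambda_k>0$.
\end{prop}

\begin{proof}
The function $[U]\mapsto\det U$ has derivative $i\,(\tr A)\det U$ in the direction $A$. Since $\tr h_\ell=0$, it is constant on the tangent planes of $M$. Rotate $M$ so that the angles in \eqref{eq:normal} sum to zero at one point. Then $\det U=1$ on all of $M$.

Let $E$ be the non-empty set of points whose tangent plane has a form \eqref{eq:normal} with $\sum_j\theta_j=0$. At such a point,
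\begin{equation}\label{eq:slope}
|\theta_j|=\Big|\frac1n\sum_k(\theta_j-\theta_k)\Big|\le\frac\pi2-\frac\pi{2n}.
\end{equation}

The set $E$ is open. By \eqref{eq:slope}, the tangent planes near a point of $E$ are positively oriented graphs over $\R^n$, and the arctangents $\theta_j$ of their ordered eigenvalues vary continuously. The strict inequalities in \eqref{eq:normal} therefore persist. The sum $\sum_j\theta_j$ stays zero, since it lies in $2\pi\mathbb Z$.

The set $E$ is also closed. By compactness, the tangent plane at a limit point has the form $[Qe^{i\Theta}]$ with $\sum_j\theta_j=0$ and $|\theta_j-\theta_k|\le\pi/2$. Since $\Lambda>0$ at that point, \eqref{eq:product} shows that the inequalities are strict.

Thus $E=M$. By \eqref{eq:slope}, the projection $P\colon M\to\R^n$ satisfies $|dP(v)|\ge\kappa|v|$. As $M$ is complete, every $C^1$ path in $\R^n$ lifts, so $P$ is a covering map and hence a diffeomorphism. The resulting graph has $DV=Q\tan\Theta\,Q^T$, and the bounds on $\lambda_j=\tan\theta_j$ follow from \eqref{eq:normal} and \eqref{eq:slope}.
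\end{proof}

\subsection{Flatness}
Write $M_r=M\cap B_r(0)$. We use the mean value formula \cite[Proposition~1.15]{CM11}: if $M^n$ is a properly embedded minimal submanifold of Euclidean space, $g$ is a smooth function on $M$, and $0<s<t$, then
\begin{equation}\label{eq:mv}
\frac1{t^n}\int_{M_t}g-\frac1{s^n}\int_{M_s}g
=\int_{M_t\setminus M_s}g\,\frac{|z^\perp|^2}{|z|^{n+2}}
+\frac12\int_s^t\frac1{r^{n+1}}\int_{M_r}(r^2-|z|^2)\,\Delta g\;dr .
\end{equation}
Here $z$ is the position vector and $z^\perp$ is its normal part. The subharmonic function below is the one used in \cite{TW02,Y02}. Using such a function to make a scaled energy small is a familiar device for harmonic maps; cf.\ \cite{GH82}.

\begin{proof}[Proof of Theorem~\ref{thm:Bernstein}]
Write $M$ as in Proposition~\ref{prop:graph}, and translate it so that $V(0)=0$. Since $DV$ is bounded, $|M_r|\le C_nr^n$. The function
\[
f:=-\log\det\re U=-\sum_j\log\cos\theta_j
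\]
on $M$ satisfies $0\le f\le-n\log\kappa$. Apply \eqref{eq:RV}, \eqref{eq:hess}, and Lemma~\ref{lem:det} with $\Phi=\Theta$ and $C=h_\ell$. By the symmetry of $h_{jk\ell}$,
\[
\Delta f=\sum_{j,k,\ell}(1+\lambda_j\lambda_k)h_{jk\ell}^2
=\sum_{j,k,\ell}\Big(1+\frac{\lambda_j\lambda_k+\lambda_k\lambda_\ell+\lambda_\ell\lambda_j}3\Big)h_{jk\ell}^2
\ge\frac13|{\rm II}|^2 .
\]
The inequality holds because each of the three products exceeds $-1$ and at least one of them is non-negative.

Take $g=f$ and $s=1$ in \eqref{eq:mv}. The left side is bounded as $t\to\infty$, so
\[
\int_1^\infty\Big(r^{2-n}\int_{M_{r/2}}|{\rm II}|^2\Big)\frac{dr}r<\infty .
\]
Hence there are radii $r_\nu\to\infty$ with $r_\nu^{2-n}\int_{M_{r_\nu}}|{\rm II}|^2\to0$.

Put $\rho_\nu=\kappa r_\nu$ and $V_\nu(x)=V(\rho_\nu x)/\rho_\nu$, and let $\mathbb B$ be the unit ball of $\R^n$. The slope bound implies that the graph of $V$ over $\rho_\nu\mathbb B$ lies in $M_{r_\nu}$, and that $|D^2V|\le C_n|{\rm II}|$. Therefore $\int_{\mathbb B}|D^2V_\nu|^2\to0$. By the Poincar\'e inequality and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $DV_\nu$ tends to a constant matrix $S$ almost everywhere in $\mathbb B$, and $V_\nu(x)\to Sx$ uniformly there. The graph of $S$ is a plane through the origin, so dominated convergence gives
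\[
\frac{|M_{\rho_\nu}|}{\rho_\nu^n}
=\int_{\{|x|^2+|V_\nu(x)|^2<1\}}\sqrt{\det(I+DV_\nu^TDV_\nu)}\,dx\longrightarrow|\mathbb B| .
\]
Since $M$ is a smooth graph, we also have $s^{-n}|M_s|\to|\mathbb B|$ as $s\to0$. Taking $g=1$ and $t=\rho_\nu$ in \eqref{eq:mv}, and letting $s\to0$ and $\nu\to\infty$, we find $z^\perp\equiv0$. This says that $V(x)=DV(x)x$, so $V$ is positively homogeneous of degree one. As $V$ is differentiable at the origin, it is linear.
\end{proof}

\end{document}
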